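\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
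\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title[Endomorphisms in arbitrary dimension and characteristic]
{Polarized and int-amplified endomorphisms in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of any dimension over an algebraically closed field of any characteristic, and let $f$ be a polarized, or only int-amplified, endomorphism of $X$.

For separable $f$, we construct an equivariant tower of fibrations with rationally chain connected general fibres which ends at a variety $Y$ with $K_Y\sim_{\Q}0$. The pseudo-effective cone of $X$ is generated by classes coming from $Y$ and finitely many $f^*$-periodic rays.

If moreover $X$ is smooth and rationally chain connected, this cone is generated by the ramification components of a power of $f$. Hence $-K_X$ is big, and every polarized endomorphism of $X$ has a power which acts on $\N^1(X)$ as a scalar.

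Part of the structure theorem also holds for inseparable polarized endomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, of characteristic $p\ge0$.

A surjective endomorphism $f$ of a projective variety is {\it $q$-polarized} (resp.\ {\it numerically $q$-polarized}) if $f^*H\sim qH$ (resp.\ $f^*H\equiv qH$) for an ample Cartier divisor $H$ and an integer $q>1$. It is {\it int-amplified} if $f^*H-H$ is ample for some ample $H$.

Cascini, Meng and Zhang \cite[Theorem 1.6]{CMZ} consider a $q$-polarized endomorphism $f$ of a $\Q$-factorial klt variety $X$ with
$$\dim X\le3,\qquad p>5,\qquad p\nmid q.$$
For a power of $f$, they run an equivariant minimal model program (MMP). It ends at a variety $Y$ with $K_Y\sim_\Q0$, and $f^*$ is a scalar on $\N^1(X)$ exactly when it is so on $\N^1(Y)$. If moreover $X$ is smooth and rationally chain connected, and the Galois closure of $f$ has degree prime to $p$, they deduce that $\kappa(X,-K_X)\ge0$ and that a power of $f^*$ is a scalar \cite[Theorem 1.8]{CMZ}.

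In characteristic $0$, such results are known for $\Q$-factorial klt varieties of all dimensions, by Meng--Zhang \cite{MZ18,MZ20a} and Meng \cite{Me}. Yoshikawa \cite{Yo} showed further that a smooth rationally connected complex variety with an int-amplified endomorphism is of Fano type. For $p>0$, see Nakayama \cite{Na10b} on smooth surfaces, and the survey \cite[\S7]{MZ20b}. Here the method meets two obstacles. The MMP is not available in general. Also, the finiteness of totally periodic subvarieties, which holds when $p\nmid\deg f$, fails for some separable maps \cite[\S3]{MZ20a}.

Our first result assumes nothing on the dimension, the characteristic, the singularities or the degree. Let $\W(X)$ be the space of Weil $\R$-divisors modulo algebraic equivalence and $\PE(X)\subseteq\W(X)$ the pseudo-effective cone. The space $\W(X)$ contains $\N^1(X)$, with equality when $X$ is $\Q$-factorial.

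\begin{theorem}\label{thm-main}
Let $f$ be a separable int-amplified endomorphism of a normal projective variety $X$. Then there is an $f$-equivariant sequence of dominant rational maps of normal projective varieties
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l=Y,$$
with composite $\pi$, which has the following properties.
\begin{itemize}
\item[(1)] The general fibres of each step are rationally chain connected of positive dimension, and the graph of $\pi$ is equi-dimensional over $Y$. The endomorphism $f_i$ of $X_i$ is separable and int-amplified, and is $q$-polarized if $f$ is.
\item[(2)] $K_Y\sim_\Q0$ and $f_l$ is quasi-\'etale. If $K_X$ is pseudo-effective, then $l=0$.
\item[(3)] There are effective divisors $G_1,\dots,G_m$ and integers $s\ge1$, $a_j>1$ such that $(f^s)^*G_j=a_jG_j$ in $\W(X)$ and
$$\PE(X)=\sum_{j=1}^m\R_{\ge0}G_j+\overline{\pi^*\PE(Y)}.$$
Thus $(f^s)^*$ is diagonalizable with integer eigenvalues on $\W(X)/\pi^*\W(Y)$. It acts there as $q^s\operatorname{id}$ if $f$ is $q$-polarized.
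\item[(4)] If $X$ is smooth, then $\pi$ is a morphism contracting every rational curve, and $Y$ is $\Q$-factorial.
\end{itemize}
\end{theorem}

The next result applies to all smooth rationally chain connected varieties, since their \'etale fundamental groups are finite (cf.\ \cite{Ko93}, \cite[\S1]{CMZ}). It extends \cite[Theorem 1.8(1),(3)]{CMZ} to all dimensions and characteristics, and replaces $\kappa(X,-K_X)\ge0$ by $\kappa(X,-K_X)=\dim X$.

\begin{theorem}\label{thm-rc}
Let $f$ be a separable int-amplified endomorphism of a normal projective variety $X$ with $\pi_1^{\acute et}(X_{\reg})$ finite. Then $\W(X)=\Cl(X)_\R$, and the following hold for some $s\ge1$.
\begin{itemize}
\item[(1)] $\PE(X)$ is generated by the components of the ramification divisor of $f^s$.
\item[(2)] $-K_X$ is big.
\item[(3)] $\W(X)$ has a basis in which $(g^s)^*$ is diagonal with positive integer entries for every surjective endomorphism $g$ of $X$, separable or not. If $g$ is $q$-polarized, then $(g^s)^*=q^s\operatorname{id}$.
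\end{itemize}
\end{theorem}

Frobenius endomorphisms show that separability cannot be dropped from either theorem. The nef cone in Theorem \ref{thm-rc} need not be polyhedral, even for a smooth rational threefold; see Remark \ref{rmk-ex}. For inseparable maps we prove the following.

\begin{theorem}\label{thm-insep}
Let $f$ be any numerically $q$-polarized endomorphism of a normal projective variety $X$.
\begin{itemize}
\item[(1)] After replacing $f$ by a power, there is an $f$-equivariant sequence $X=X_0\dashrightarrow\cdots\dashrightarrow X_l=Y$ of dominant rational maps of normal projective varieties, with rationally chain connected general fibres, such that $K_Y$ is pseudo-effective. The graph of the composite $\pi$ is equi-dimensional over $Y$, and $f^*=q\operatorname{id}$ on $\W(X)/\pi^*\W(Y)$.
\item[(2)] Every finite sequence of steps of an MMP starting from $X$ is equivariant for a power of $f$.
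\end{itemize}
\end{theorem}

By (2), the hypothesis $p\nmid q$ in \cite[Theorem 1.6(1)--(4)]{CMZ} can be weakened to separability of $f$. Our towers are not MMPs, and we do not address whether $Y$ is $Q$-abelian. We also leave the following open.

\begin{question}
Let $f$ be an inseparable polarized endomorphism of a smooth rationally chain connected projective variety $X$. Is a power of $f^*|_{\N^1(X)}$ a scalar?
\end{question}

We outline the method. To a linear form $\beta\ge0$ on $\PE(X)$ we attach a fibration, by collapsing the rational curves whose degrees are bounded by $\beta$. Movable classes killed by $\beta$ descend to its base, and $\beta$ is non-negative on the canonical class of the base. This construction is modelled on the reduction maps of \cite{BCE}, \cite{BDPP} and \cite{Le}, and on the quotients by chains of curves due to Campana and Koll\'ar--Miyaoka--Mori (see \cite[IV.4]{Ko96}). We then compare the fibrations attached to the forms $\beta\circ(f^n)^*$. Their canonical classes, corrected in the manner of Campana's orbifold base \cite{Ca}, differ by divisors supported on the ramification divisor of $f$. This leads to the cone theorem \ref{thm-cone}, from which Theorems \ref{thm-main} and \ref{thm-rc} follow.

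\section{Preliminary results}

\begin{setup}{\bf Notation and terminology.}\label{nat}
Throughout, $X$ is a normal projective variety of dimension $d$, $K=k(X)$, and $H$ is an ample Cartier divisor. Our assertions are trivial for a point, whose identity map is counted as polarized. Surjective endomorphisms of $X$ are finite. If such an $f$ is separable, then $K_X=f^*K_X+R_f$, where the effective divisor $R_f$ is defined by the different. We call $f$ {\it quasi-\'etale} if $R_f=0$.

A {\it model} of a finitely generated field $E/k$ is a normal projective variety with function field $E$. A field $k\subseteq E\subseteq K$ is {\it closed} if it is algebraically closed in $K$. A model $Y$ of such an $E$ gives a map $X\dashrightarrow Y$ with irreducible general fibres (cf.\ \cite[\S8]{CMZ}); fibres of rational maps are taken on the graph. If $E$ is closed and $h\in K$ is algebraic over $f^*E$, then the minimal polynomial of $h$ over $f^*K$ has its coefficients in $f^*E$. So for separable $f$,
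\begin{equation}\label{eq-sep}
\begin{gathered}
\text{a finite extension of $f^*E$ inside $K$ is separable}\\
\text{and is linearly disjoint from $f^*K$ over $f^*E$.}
\end{gathered}
\end{equation}

Let $\Cl^0(X)\subseteq\Cl(X)$ be the group of algebraically trivial classes. Pull-back by the Albanese map $X\dashrightarrow\mathfrak{Alb}(X)$ identifies it with $\Pic^0(\mathfrak{Alb}(X))$; see \cite[IV.4, VI.1]{La}. Put $\W(X)=(\Cl(X)/\Cl^0(X))\otimes\R$. The cone $\PE(X)$ is the closure of the effective cone, and $\PE(X)^\vee$ is its dual. Divisors and their classes get the same name. For $D\in\Cl(X)_\R$ put
$$\|D\|=\inf\{t\ge0\mid tH\pm D\text{ are both $\R$-linearly equivalent to effective divisors}\}.$$

For $h\in K$, let $D_h$ be its divisor of poles. For a field $k\subseteq E\subseteq K$ put
$$\cM(E)=\cM_X(E)=\overline{\{tD_h\mid t\ge0,\ h\in E\}}\subseteq\PE(X).$$
This cone is convex, because $D_{h_1}+D_{h_2}=D_{(h_1-a_1)(h_2-a_2)}$ for general $a_i\in k$.

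A dominant map $\pi:X\dashrightarrow Y$ of normal projective varieties is {\it adapted} if every prime divisor of $X$ has image of codimension $\le1$. Then $\pi^*$ is defined on Weil divisors, and $\pi^*D_h=D_{\pi^*h}$. A map whose graph is equi-dimensional over $Y$ is adapted. By flattening the graph, every field $k\subseteq E\subseteq K$ has an adapted model.
\end{setup}

\begin{lemma}\label{lem-W}
The space $\W(X)$ is finite dimensional and contains $\N^1(X)$, and $\|\cdot\|$ induces a norm on it. The cone $\PE(X)$ contains no line, and its interior consists of the big classes. A homomorphism $\Cl(X)\to\Cl(X')$ which preserves effectivity induces a linear map $\W(X)\to\W(X')$.
\end{lemma}

\begin{proof}
A homomorphism preserving effectivity is bounded for the seminorms. An $\R$-Cartier divisor has seminorm zero if and only if it is numerically trivial. Pushing forward from the graph of the Albanese map, we see that $\|\cdot\|$ vanishes on $\Cl^0(X)_\R$.

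Take an alteration $\tau:Z\to X$ with $Z$ smooth and projective \cite{dJ}. Then $\tau_*$ maps $\N^1(Z)$ onto $\W(X)$, so $\dim\W(X)<\infty$. Write $\tau^*H\sim_\Q A+N$ with $A$ ample and $N\ge0$. For a prime divisor $G\not\subseteq\Supp N$ we have $A^{d-1}\cdot G\le(\tau^*H)^{d-1}\cdot G$. Hence there is a constant $C$ with $A^{d-1}\cdot G\le C(\tau^*H)^{d-1}\cdot G$ for all prime divisors $G$ not contracted by $\tau$.

For a divisor $D$ on $X$, let $\widetilde D$ be the closure of its pull-back over the part of $X_{\reg}$ where $\tau$ is finite. Suppose $\|D\|=0$. Then $D+\epsilon H\sim_\R D_\epsilon\ge0$ for all $\epsilon>0$, and $H^{d-1}\cdot D_\epsilon\to0$. So $\widetilde D_\epsilon\to0$ in $\N^1(Z)$, and $\widetilde D$ is numerically equivalent to a $\tau$-exceptional $\R$-divisor. Applying $\tau_*$ gives $D\in\Cl^0(X)_\R$. Thus $\|\cdot\|$ is a norm on $\W(X)$, and the other assertions follow from its definition.
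\end{proof}

In particular, a sum of two closed convex subcones of $\PE(X)$ is closed.

\begin{lemma}\label{lem-rigid}
An extremal ray of $\PE(X)$ which is not in $\cM(K)$ contains exactly one prime divisor, and is isolated among the extremal rays.
\end{lemma}

\begin{proof}
Let $G\ne G'$ be prime divisors and let $a,a',\epsilon$ be positive rational numbers with $\|aG-a'G'\|<\epsilon$. Represent $H$ by an effective $\Q$-divisor. Then $aG+\epsilon H\sim_\Q a'G'+N$ with $N\ge0$ and $\|N\|\le2\epsilon$. The common part $F$ of the two sides satisfies $F\le\epsilon H+N$, and $aG+\epsilon H-F$ has the form $tD_h$. So $aG$ is within $4\epsilon$ of $\cM(K)$.

Therefore a unit vector outside $\cM(K)$ has a neighbourhood which contains $G/\|G\|$ for at most one prime divisor $G$. Every unit extremal vector lies in the closure of the set of all $G/\|G\|$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem-eig}
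Let $f$ be a surjective endomorphism of $X$. Then $f^*$ is an automorphism of $\W(X)$ with $f^*\PE(X)=\PE(X)$.
\begin{itemize}
\item[(1)] If $f^*H\equiv qH$, then $f^*/q$ is an isometry.
\item[(2)] If $f$ is int-amplified, all eigenvalues of $f^*$ have modulus $>1$. If $f$ is also separable, then $-K_X=\sum_{n\ge1}(f^*)^{-n}R_f$ in $\W(X)$.
\item[(3)] If $G\neq0$ is an effective divisor and $f^*G=aG$ in $\W(X)$, then $a$ is a positive integer.
\end{itemize}
\end{lemma}

\begin{proof}
We have $f_*f^*=\deg f$, and both maps preserve effectivity. This gives the first assertion and (1). In (2), choose $H$ and $\theta>1$ with $f^*H-\theta H$ ample. Then $\|(f^*)^{-1}\|\le1/\theta$, and we iterate the ramification formula. For (3), note that $a^n(G\cdot H^{d-1})$ is a positive integer for all $n\ge0$.
\end{proof}

Being int-amplified, or numerically $q$-polarized, descends along equivariant dominant rational maps in every characteristic; see \cite[Lemmas 3.5, 3.6]{Me}, \cite[\S7]{MZ20b} and \cite[Theorem 6.5]{CMZ}. A separable numerically $q$-polarized endomorphism of $X$ is $q$-polarized \cite[Theorem 5.1]{CMZ}. The next lemma is a characteristic-free form of Nakayama's equivariant Chow reduction \cite{Na10a}.

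\begin{lemma}\label{lem-chow}
Let $f$ be a surjective endomorphism of $X$, and $E$ a closed subfield with $f^*E\subseteq E$. Then $E$ has a model $Y$ such that the normalized graph $\Gamma$ of $X\dashrightarrow Y$ is equi-dimensional over $Y$, and $f$ induces surjective endomorphisms $f_Y$ and $f_\Gamma$. These are separable, int-amplified, or numerically $q$-polarized whenever $f$ is.
\end{lemma}

\begin{proof}
Choose a model $Y'$ over which the graph is flat. The Chow forms of the fibres define a morphism from $Y'$ to a projective space \cite[\S5.4]{MFK}. It is generically finite, so its Stein factorization gives another model $Y$ of $E$. All fibres over points of $Y'$ above a given $y\in Y$ have the same support $F_y\subseteq X$. So the graph is equi-dimensional over $Y$. The map $y\mapsto F_y$ is finite-to-one, since only finitely many effective cycles have a given support and degree.

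Let $g:Y\dashrightarrow Y$ be induced by $f$. For general $y$ we have $f(F_y)=F_{g(y)}$. Taking flat limits along curves in $Y'\times Y'$, we get $f(F_y)=F_{y'}$ for every point $(y,y')$ of the closed graph of $g$. As $f$ is finite, this graph is finite over both factors. By Zariski's main theorem, $g=f_Y$ is a finite morphism. The map $f\times f_Y$ induces $f_\Gamma$. The last assertion follows from \eqref{eq-sep} and the results just quoted.
\end{proof}

\section{$K_X$ non-pseudo-effective case}

Fix an algebraically closed field $\UU$ of infinite transcendence degree over $k$. A {\it generic rational curve} of $K$ is a $k$-embedding $\gamma:K\to\UU(t)$. On any model of $K$, it is a morphism from $\PP^1_\UU$ whose image lies in no proper closed subset defined over $k$. Write $\deg_\gamma h$ for the degree of the rational function $\gamma(h)$. We allow $\gamma$ to be {\it constant}, meaning that all these degrees vanish. For $\beta\in\PE(X)^\vee$, we call $\gamma$ {\it $\beta$-bounded} if for some constant $C$,
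$$\deg_\gamma h\le C\beta(D_h)\qquad\text{for all }h\in K.$$
The aim of this section is the following.

\begin{proposition}\label{prop-curve}
If $\beta\in\PE(X)^\vee$ and $\beta(K_X)<0$, then there is a non-constant $\beta$-bounded generic rational curve.
\end{proposition}

To deform curves which meet the singular locus, we use N\'eron's smoothening process (cf.\ \cite[\S3.3]{BLR}).

\begin{lemma}\label{lem-def}
Let $C$ be a smooth projective curve of genus $g$, and $u:C\to X$ a morphism whose image meets $X_{\reg}$. Let $\delta$ be the length of the torsion of $u^*\Omega_X$, and $e$ the degree of its torsion-free quotient. For a finite set $B\subseteq u^{-1}(X_{\reg})$,
$$\dim_{[u]}\Mor(C,X;u|_B)\ge-e-d\delta+d(1-g-\#B).$$
\end{lemma}

\begin{proof}
View $u$ as a section $\sigma$ of $\mathcal X=X\times C\to C$. Let $R$ be the local ring of a closed point of $C$, with uniformizer $\varpi$. Near $\sigma$, write $\mathcal X_R=V(I)\subseteq\mathbb A^N_R$, with coordinates $z$ vanishing on $\sigma$. Then $\sigma^*\Omega_{\mathcal X/C}\otimes R=R^N/\Lambda$, where $\Lambda$ consists of the linear parts of elements of $I$ and has rank $N-d$. If this module is torsion-free, then $\mathcal X\to C$ is smooth at the corresponding point of $\sigma$.

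Otherwise blow up that point. The section lifts to the chart $z=\varpi z'$. For $F\in I$, the new ideal contains $F(\varpi z')/\varpi$, so the new module $\Lambda'$ contains $\Lambda$. Some $F\in I$ has linear part $\varpi\ell$ with $\ell\notin\Lambda$. Then $F(\varpi z')/\varpi^2$ lies in the new ideal, so $\ell\in\Lambda'$. As $\Lambda'$ has rank $N-d$, the torsion becomes shorter. Since $dz=\varpi\,dz'$, the degree of the torsion-free quotient rises by $d$.

After at most $\delta$ blow-ups, the section lies in the smooth locus, and its normal bundle has degree $\ge-e-d\delta$. Its deformation space has dimension at least the Euler characteristic of that bundle. Passing through $\sigma(B)$ imposes at most $d\cdot\#B$ conditions, and distinct sections give distinct morphisms $C\to X$.
\end{proof}

We use the following three results.
\begin{itemize}
\item[(a)] On a smooth projective variety, a divisor which is not pseudo-effective has negative degree on some covering family of irreducible curves. See \cite{BDPP} and, for all characteristics, \cite[Theorem 2.22]{FL}.
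\item[(b)] Let $A$ be ample on $X$, $u:C\to X$ non-constant, and $B\subseteq C$ finite and non-empty. If $\dim_{[u]}\Mor(C,X;u|_B)\ge1$, then $u(B)$ meets a rational curve of $A$-degree $\le2(A\cdot C)/\#B$. See \cite[Proposition 3.5]{De}.
\item[(c)] (Miyaoka--Mori) Let $Z$ be smooth projective of dimension $d$, $A$ nef, and $C$ a curve with $K_Z\cdot C<0$. Each point of $C$ lies on a rational curve of $A$-degree $\le2d(A\cdot C)/(-K_Z\cdot C)$. See \cite[II.5.8]{Ko96}.
\end{itemize}

\begin{lemma}\label{lem-mm}
Let $A$ be an ample $\Q$-Cartier divisor with $K_X+A\notin\PE(X)$. Then there is a non-constant generic rational curve $\gamma$ with $A\cdot\gamma\le2d$.
\end{lemma}

\begin{proof}
The non-constant morphisms $\PP^1\to X$ of $A$-degree $\le2d$ form a scheme of finite type. So it is enough to show that every dense open set $U\subseteq X_{\reg}$ meets such a curve. If $p=0$, apply (a) and (c) on a resolution of $X$.

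Let $p>0$. Choose a smooth projective alteration $\tau:Z\to X$ such that $\mathcal E=\tau^*\Omega_X/\text{torsion}$ is locally free and the $d$-th Fitting ideal of $\tau^*\Omega_X$ is an invertible ideal $\cO_Z(-J)$. The divisor $J$ lies over the singular locus of $X$. Hence
$$\tau_*\bigl(c_1(\mathcal E)+dJ+\tau^*A\bigr)=(\deg\tau)(K_X+A),$$
and the divisor in parentheses is not pseudo-effective. By (a), there is a smooth curve $C\to Z$ on which it is negative, such that the induced $u:C\to X$ is non-constant and meets $U$. In the notation of Lemma \ref{lem-def} we have $e=\deg\mathcal E|_C$ and $\delta=J\cdot C$. So $-e-d\delta>A\cdot C$.

Composing with a $k$-linear Frobenius morphism of curves multiplies $e$, $\delta$ and $A\cdot C$ by $p$ and keeps the genus. So we may assume $-e-d\delta-A\cdot C>dg$. Take $B\subseteq u^{-1}(U)$ with $\#B=\lceil A\cdot C/d\rceil$, and apply Lemma \ref{lem-def} and (b).
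\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-curve}]
Put $\rho=\dim\W(X)$. Choose a rational $\eta>0$ with $\eta(\rho+1+\beta(H))<-\beta(K_X)$, and put $C=2d/\eta$. Let $T$ be the set of scheme-theoretic points of $\Mor(\PP^1,X)$ which define non-constant generic rational curves of $H$-degree $\le C$. It is a noetherian topological space. The function $\gamma\mapsto\deg_\gamma h$ is lower semicontinuous on $T$. Indeed, if $h=a/b$ with $a,b\in H^0(X,nH)$, it equals $nH\cdot\gamma$ minus the length of the scheme $\{\gamma^*a=\gamma^*b=0\}$.

We need a point common to the closed sets $\{\gamma\in T\mid t\deg_\gamma h\le C\}$, where $h\in K$, $t\in\Q_{>0}$ and $t\beta(D_h)\le1$. By quasi-compactness, it suffices to treat finitely many pairs $(t_i,h_i)$.

Among the classes $t_iD_{h_i}$, choose a basis of their span of maximal volume. By Cramer's rule, every $t_iD_{h_i}$ has coordinates in $[-1,1]$. Let $B$ be the sum of this basis and a small positive rational multiple of $H$. Then $\beta(B)\le\rho+1$, and each $B-t_iD_{h_i}$ is big. So for sufficiently divisible $m$ there are $g_i\in K^*$ with $g_i,\ g_ih_i^{mt_i}\in H^0(X,mB)$.

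Let $\mu:X'\to X$ be the normalized graph of the map given by $H^0(X,mB)$, and $M$ the pull-back of a hyperplane. Then $A=\eta(M/m+\mu^*H)$ is ample. Since $\beta(\mu_*M)\le m\beta(B)$, we have $\beta(\mu_*(K_{X'}+A))<0$. Lemma \ref{lem-mm} on $X'$ gives a non-constant $\gamma$ with $A\cdot\gamma\le2d$. Thus $H\cdot\gamma\le C$. Also $t_i\deg_\gamma h_i\le M\cdot\gamma/m\le C$, because $h_i^{mt_i}$ is a ratio of two sections of $M$.
\end{proof}

\section{Descending of divisor classes}

For a set $\cS$ of generic rational curves of $K$, put
$$K^\cS=\{h\in K\mid\deg_\gamma h=0\text{ for all }\gamma\in\cS\}.$$
This is a closed subfield.

\begin{proposition}\label{prop-desc}
The fibration defined by $K^\cS$ has rationally chain connected general fibres. There are $\gamma_1,\dots,\gamma_n\in\cS$ and $c,C>0$ such that every $h\in K$ admits an $h'\in K^\cS$ with
$$\|cD_h-D_{h'}\|\le C\sum_i\deg_{\gamma_i}h.$$
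\end{proposition}

The groups $\operatorname{Aut}(\UU/k)$ and $\operatorname{PGL}_2(\UU)$ do not change the functions $\deg_\gamma$, so we may assume that they preserve $\cS$. A {\it generic point} is a $k$-embedding $x:K\to\UU$. Its image is denoted by $k(x)$. Any two generic points are conjugate under $\operatorname{Aut}(\UU/k)$. We call $x,y$ {\it linked} if there are generic points $x=x_0,\dots,x_n=y$ and curves $\gamma_i\in\cS$ with $\gamma_i(0)=x_{i-1}$ and $\gamma_i(\infty)=x_i$. This is an equivalence relation, and linked points agree on $K^\cS$.

\begin{lemma}\label{lem-chain}
There are linked generic points $x,y$ with $\trdeg k(x,y)/k(x)=\trdeg K/K^\cS$.
\end{lemma}

\begin{proof}
Choose linked $x,y$ with $r=\trdeg k(x,y)/k(x)$ maximal. Then $r\le\trdeg K/K^\cS$. Let $F\subseteq X_\UU$ be the locus of $y$ over $\overline{k(x)}$, an irreducible variety of dimension $r$. Put $N=\bigcap_z\overline{k(z)}$, where $z$ runs over the points linked to $x$.

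Given such a $z$, take $y'\in F$ generic over $\overline{k(x,z)}$. It is conjugate to $y$ over $\overline{k(x)}$, so it is linked to $x$, and hence to $z$. Its locus over $\overline{k(z)}$ contains $F$ and has dimension $\le r$, so it equals $F$. Thus the smallest field of definition of $F$ lies in $N$. Since $y\in F$, we get $d\le\trdeg N/k+r$.

The field $N\subseteq\overline{k(x)}$ is stable under $\operatorname{Aut}(\UU/k(x))$. So it is algebraic over $N\cap k(x)=x(E')$, for a subfield $E'\subseteq K$ with $\trdeg K/E'\le r$. By conjugation, $E'$ does not depend on $x$.

Let $\gamma\in\cS$ be defined over an algebraically closed field $k'\subseteq\UU$ of finite transcendence degree over $k$. Take $t,t'\in\UU$ algebraically independent over $k'$. Then $\gamma(t)$ and $\gamma(t')$ are linked generic points. For $h\in E'$ this gives $h(\gamma(t))\in k'(t)\cap\overline{k'(t')}=k'$. So $E'\subseteq K^\cS$, which proves the lemma.
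\end{proof}

\begin{lemma}\label{lem-ends}
Let $S$ be a normal projective variety, and $\gamma:K\to k(S)(t)$ a $k$-embedding such that $x=\gamma(0)$ and $y=\gamma(\infty)$ are generic points. There is a constant $C$ such that, in $\W(S)$,
$$\|D_{h(x)}-D_{h(y)}\|\le C\deg_\gamma h\qquad\text{for all }h\in K.$$
\end{lemma}

\begin{proof}
Put $m=\deg_\gamma h$ and write $\gamma(h)=a/b$, with $a=\sum_{i=0}^ma_it^i$ and $b=\sum_{i=0}^mb_it^i$ coprime in $k(S)[t]$. For a prime divisor $G\subseteq S$ put
$$v_i(G)=\min(\ord_Ga_i,\ord_Gb_i),\qquad v(G)=\min_iv_i(G).$$
Then $D_{h(x)}\sim-\sum v_0(G)G$ and $D_{h(y)}\sim-\sum v_m(G)G$. By symmetry, it suffices to find integers $c_G\ge0$, independent of $h$ and almost all zero, such that
\begin{equation}\label{eq-v}
0\le v_0(G)-v(G)\le mc_G.
\end{equation}

Choose a model $X'$ of $K$ such that $x:S\dashrightarrow X'$ is adapted. Let $R=\cO_{S,G}$, with uniformizer $\varpi$. Take generators $g_j$ of the ring of an affine neighbourhood of the image of the generic point of $G$. Each $\gamma(g_j)$ is regular at $t=0$, with value in $R$. After a substitution $t=\varpi^{c_G}s$ with $c_G$ large, all $\gamma(g_j)$ lie in $R'=R[s]_{(\varpi,s)}$. So $\gamma$ extends to a morphism $\operatorname{Spec}R'\to X'$. We may take $c_G=0$ for almost all $G$, since $S\times\mathbb A^1\dashrightarrow X'$ is defined at the generic point of $S\times\{0\}$.

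The closed point of $\operatorname{Spec}R'$ goes to a point of codimension $\le1$, where $h$ or $1/h$ is regular. Divide $a(\varpi^{c_G}s)$ and $b(\varpi^{c_G}s)$ by their joint content. The results are coprime in the factorial ring $R'$, so one of them is a unit. This says that $v_0(G)=\min_i(v_i(G)+ic_G)$, which implies \eqref{eq-v}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-desc}]
The inequality is preserved by birational push-forward. So we may assume that there is a morphism $\pi:X\to Y$ to a model of $K^\cS$. Put $r=d-\dim Y$. Take $x,y$ as in Lemma \ref{lem-chain}, linked by $\gamma_1,\dots,\gamma_n$. They are independent generic points of the geometric generic fibre of $\pi$, and the chain lies in this fibre. This proves the first assertion.

Let $S$ be a model of a finitely generated field of definition of the chain, such that $x,y:S\to X$ are morphisms. Then $\pi x=\pi y$. Put $e=\dim S-d-r$. Take $A$ very ample on $S$ and $H$ very ample on $X$, and define
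$$\Phi:\Cl(S)\to\Cl(X),\qquad\Phi(D)=x_*\bigl(D\cdot A^e\cdot(y^*H)^r\bigr).$$
This homomorphism preserves effectivity. Let $c$ be the degree of $A^e\cdot(y^*H)^r$ on the generic fibre of $x$. It is positive, because $y$ maps that fibre onto a variety of dimension $r$. Let $h\in K\setminus k$. It defines a morphism to $\PP^1$ outside a subset of $X$ of codimension $\ge2$. The projection formula over this open set gives $\Phi(D_{h(x)})=cD_h$. By Lemma \ref{lem-ends}, applied to each $\gamma_i$, it remains to show that $\Phi(D_{h(y)})\sim D_{h'}$ for some $h'\in K^\cS$.

The zero divisors $Z_a$ of $h(y)-a$, for $a\in k$, are linearly equivalent to $D_{h(y)}$, and no two share a component. Cut $Z_a$ by general members of $|A|$ and by pull-backs of general $H_1,\dots,H_r\in|H|$. We obtain an effective representative $M$ of $\Phi(D_{h(y)})$. The image $\pi(\Supp M)$ lies in the image of the intersection of $H_1\cap\dots\cap H_r$ with the zero divisor of $h-a$. That intersection has dimension $<\dim Y$, so $M$ is vertical.

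Let $G\subseteq X$ be a given prime divisor. For general choices, the cycle cut out on $Z_a$ meets $x^{-1}(G)$ in dimension $\le d-2$, so $G$ does not occur in $M$. Thus there are two effective vertical representatives $M,M'$ without common components. Write $M'-M=\operatorname{div}(h')$. Then $D_{h'}=M$. The function $h'$ is regular on the generic fibre of $\pi$, so $h'\in K^\cS$.
\end{proof}

\begin{corollary}\label{cor-red}
One can attach to each $\beta\in\PE(X)^\vee$ a closed subfield $K(\beta)$ such that:
\begin{itemize}
\item[(1)] if $P\in\cM(K)$ and $\beta(P)=0$, then $P\in\cM(K(\beta))$;
\item[(2)] $\beta(\pi^*K_Y)\ge0$ for every adapted model $\pi:X\dashrightarrow Y$ of $K(\beta)$;
\item[(3)] $f^*K(\beta\circ f^*)\subseteq K(\beta)$ for every surjective endomorphism $f$ of $X$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $E$ be a closed subfield. Let $\cS$ be the set of generic rational curves $\gamma$ of $E$ with $\deg_\gamma h\le C_\gamma\beta(D_h)$ for all $h\in E$, where $D_h$ is taken on $X$. Put $E^\beta=E^\cS$. The chain $K\supseteq K^\beta\supseteq(K^\beta)^\beta\supseteq\cdots$ of closed subfields is constant after $d$ steps. Let $K(\beta)$ be its last term.

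For (1), let $P=\lim t_jD_{h_j}$ with $h_j\in E$ and $\beta(P)=0$. Apply Proposition \ref{prop-desc} on an adapted model of $E$, and pull back to $X$. This gives $h_j'\in E^\beta$ with $t_j\|cD_{h_j}-D_{h_j'}\|\le Ct_j\beta(D_{h_j})\to0$. So $P\in\cM(E^\beta)$, and we iterate.

If (2) failed, Proposition \ref{prop-curve} for $\beta\circ\pi^*$ would give $K(\beta)^\beta\ne K(\beta)$.

For (3), put $\beta'=\beta\circ f^*$ and suppose $f^*E'\subseteq E$. If $\gamma$ is a $\beta$-bounded curve of $E$, then $\gamma\circ f^*$ is a $\beta'$-bounded curve of $E'$. Hence $f^*(E'^{\beta'})\subseteq E^\beta$. Now iterate, starting from $E=E'=K$.
\end{proof}

\section{Ramification along a fibration}

In this section $f$ is a separable int-amplified endomorphism of $X$.

For a prime divisor $G\subseteq X$, let $K_G^{\sh}$ be the fraction field of the strict henselization of $\cO_{X,G}$. It is a finite separable extension of $f^*K^{\sh}_{f(G)}$, generated by $K$. This extension is trivial exactly when $G\not\subseteq\Supp R_f$. Put
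$$Q_s=\{h\in K\mid h\in(f^s)^*K^{\sh}_{f^s(G)}\subseteq K_G^{\sh}\text{ for every }G\}.$$
The extension $Q_s/(f^s)^*K$ defines the largest quasi-\'etale cover of $X$ through which $f^s$ factors. We have $Q_{s+1}\subseteq Q_s$ and $f^*Q_s\subseteq Q_{s+1}$. Put $Q_\infty=\bigcap_sQ_s$, and let $Q=Q(f)$ be its algebraic closure in $K$. Then $f^*Q\subseteq Q$ and $[Q:Q_\infty]<\infty$.

\begin{lemma}\label{lem-Q}
We have $Q=K$ if and only if $R_f=0$. If $\pi_1^{\acute et}(X_{\reg})$ is finite, then $Q=k$.
\end{lemma}

\begin{proof}
If $R_f=0$, then $Q_s=K$ for all $s$. If $Q=K$, then $Q_s=Q_{s+1}$ for large $s$. So $(f^s)^*K\subseteq Q_{s+1}$, which says that $K\subseteq f^*K^{\sh}_{f(G)}$ for every $G$. Hence $R_f=0$.

Let $Y$ be the model of $Q$ from Lemma \ref{lem-chow}. By \eqref{eq-sep} and the purity of the branch locus,
$$(\deg f_Y)^s=[Q\cdot(f^s)^*K:(f^s)^*K]\le[Q:Q_\infty]\cdot\#\pi_1^{\acute et}(X_{\reg}).$$
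If the group is finite, then $\deg f_Y=1$. As $f_Y$ is int-amplified, $Y$ is a point.
\end{proof}

\begin{lemma}\label{lem-can}
One can attach to each closed subfield $E$, with a chosen adapted model $\pi:X\dashrightarrow Y$, a class $\cK(E)\in\W(X)$ with $\cK(E)-\pi^*K_Y$ effective, so that the following holds. Let $E_0,E_1,\dots$ be closed subfields with $E_n$ a finite extension of $f^*E_{n+1}$. Then
$$\cK(E_n)=f^*\cK(E_{n+1})+B_n,$$
where $B_n$ is an effective integral divisor supported on $R_f$ and depending only on $E_n$ and $E_{n+1}$. If $B_n=0$ for all $n$, then $E_0\subseteq Q$.
\end{lemma}

\begin{proof}
For a prime divisor $G\subseteq X$, let $\widetilde E_G$ be the separable algebraic closure of $E$ in $K_G^{\sh}$. If $G$ dominates $Y$, it is a separable closure of $E$. Otherwise the image of $G$ is a prime divisor $D\subseteq Y$, and $\widetilde E_G\supseteq E_D^{\sh}$. We claim that this extension is finite, and is trivial for almost all $G$.

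The degree of a finite subextension is its ramification index times its residue degree. The index is at most the multiplicity of $G$ in $\pi^*D$. The residue field is purely inseparable over $k(D)^{\sep}$ and lies in $k(G)^{\sep}$. So it lies in $k(G)\cdot k(D)^{\sep}$, which is finitely generated over $k(D)^{\sep}$. This bounds the residue degree, and proves finiteness.

Choose a finite purely inseparable extension $E'/E$ such that $K'=KE'$ is separable over $E'$. The induced map of normalizations $X'\dashrightarrow Y'$ is generically smooth. For almost all $G$, it is therefore smooth at the generic point of the divisor $G'$ over $G$. Let $D'$ be the divisor over $D$. The count just made then shows that $E'^{\sh}_{D'}$ has no non-trivial separable algebraic extension in $K'^{\sh}_{G'}$. Hence $\widetilde E_G$ lies in $E'^{\sh}_{D'}$, which is purely inseparable over $E_D^{\sh}$. This proves the claim.

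Writing $\mathfrak d$ for the different, we define
$$\cK(E)=\pi^*K_Y+\sum_{G\text{ vertical}}\ord_G\mathfrak d(\widetilde E_G/E_D^{\sh})\cdot G.$$

By \eqref{eq-sep}, the extension $E_n/f^*E_{n+1}$ is separable. Let $\pi_n:X\dashrightarrow Y_n$ be the chosen models. Compute $K_{Y_{n+1}}$ and $K_{Y_n}$ from a rational top form on $Y_{n+1}$ and its pull-back. Let $G$ be vertical over $Y_n$, with image $D$, and let $D_1\subseteq Y_{n+1}$ be the image of $f(G)$. The coefficient of $G$ in $\pi_n^*K_{Y_n}-f^*\pi_{n+1}^*K_{Y_{n+1}}$ is $\ord_G\mathfrak d(E^{\sh}_{n,D}/f^*E^{\sh}_{n+1,D_1})$. By transitivity of the different, the required formula holds with
$$B_n=\sum_{G\text{ vertical}}\ord_G\mathfrak d\bigl(\widetilde E_{n,G}/f^*\widetilde E_{n+1,f(G)}\bigr)\cdot G.$$
If $G\not\subseteq\Supp R_f$, then $K_G^{\sh}=f^*K^{\sh}_{f(G)}$. So the last extension is trivial, and $G$ does not occur in $B_n$.

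Suppose that all $B_n$ vanish. Then $\widetilde E_{n,G}=f^*\widetilde E_{n+1,f(G)}$ for vertical $G$, since these fields are strictly henselian. The equality also holds for horizontal $G$, where both sides are separably closed. Hence $E_0\subseteq(f^s)^*K^{\sh}_{f^s(G)}$ for all $s$ and $G$.
\end{proof}

Consider those components of $R_f$ whose ray in $\W(X)$ is $f^*$-periodic. Let $\cR(f)$ be the polyhedral cone generated by the $f^*$-orbits of these rays.

\begin{theorem}\label{thm-cone}
$\PE(X)=\cR(f)+\cM(Q)$.
\end{theorem}

\begin{proof}
Write $\varphi=f^*|_{\W(X)}$ and $\mathcal D=\cR(f)+\cM(Q)$. This is a closed convex cone with $\varphi(\mathcal D)\subseteq\mathcal D$. The case $\dim\W(X)=1$ follows from Lemma \ref{lem-Q}, so let $\dim\W(X)\ge2$.

We may assume that $k$ is countable. Indeed, choose countably many effective divisors which generate a dense subcone of $\PE(X)$. Together with $X$ and $f$, they are defined over a countable algebraically closed field. Base change sends the cones $\cR$ and $\cM(Q)$ over that field into those over $k$, because it preserves quasi-\'etale covers.

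\smallskip
{\it Step 1. Every extremal ray of $\PE(X)$ outside $\cM(K)$ lies in $\cR(f)$.}
We adapt Nakayama's argument for negative curves \cite{Na02}. Let $L$ span such a ray. For $n\ge0$, the ray of $\varphi^{-n}L$ is also extremal and outside $\cM(K)$. By Lemma \ref{lem-rigid} it contains a unique prime divisor $G_n$. So $f^*G_{n+1}=e_nG_n$ as divisors. If $e_n=1$ for all large $n$, then $G_n\to0$ by Lemma \ref{lem-eig}, contrary to $G_n\cdot H^{d-1}\ge1$. Hence $G_n$ is a component of $R_f$ for infinitely many $n$. Some component occurs twice, so $L\in\cR(f)$.

\smallskip
Suppose now that $\mathcal D\ne\PE(X)$. Let $U$ be the set of non-zero $\beta$ in the boundary of $\PE(X)^\vee$ which are positive on $\mathcal D\setminus\{0\}$. It is open in that boundary. It is non-empty: join a general interior point of $\PE(X)^\vee$ to an interior point of $\mathcal D^\vee$ outside $\PE(X)^\vee$.

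\smallskip
{\it Step 2. There is a countable set of pairs $(G,J)$, with $G$ a component of $R_f$ and $J\subseteq\mathbb N$ infinite, such that each $\beta\in U$ satisfies, for one of them,}
\begin{equation}\label{eq-lim}
\lim_{n\in J,\ n\to\infty}\beta(\varphi^nG)=0.
\end{equation}
Let $L$ span an extremal ray of $\PE(X)$ with $\beta(L)=0$. Then $\varphi^{-n}L\notin\mathcal D$ for $n\ge0$, so $\varphi^{-n}L\in\cM(K)$ by Step 1. Put $\beta_n=\beta\circ\varphi^n$ and $E_n=K(\beta_n)$. By Corollary \ref{cor-red},
$$\varphi^{-n}L\in\cM(E_n),\qquad\beta_n(\cK(E_n))\ge0,\qquad f^*E_{n+1}\subseteq E_n.$$
The first property shows that $E_n\not\subseteq Q$ for every $n$. By the third, $\trdeg E_n/k$ is constant for $n\ge n_0$. For these $n$, the field $E_n$ is finite over $f^*E_{n+1}$, and $E_{n+1}=(f^*)^{-1}(E_n)$. By Lemma \ref{lem-can}, infinitely many $B_n$ are non-zero, and
$$\sum_{n\ge n_0}\beta_n(B_n)\le\beta_{n_0}(\cK(E_{n_0}))<\infty.$$
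Choose $G$ such that $J=\{n\ge n_0\mid G\le B_n\}$ is infinite. Then \eqref{eq-lim} holds. The set $J$ is determined by $G$, $n_0$ and the finitely generated subfield $E_{n_0}$ of the countable field $K$. This gives countability.

\smallskip
{\it Step 3. Construction of a vertex.}
For fixed $(G,J)$, condition \eqref{eq-lim} defines a linear subspace of the dual of $\W(X)$. It is proper, as $\|\varphi^nG\|\to\infty$. By Baire's theorem, one of these subspaces $V$ contains a non-empty open subset $U'$ of $U$. Projection along an interior vector maps the boundary of $\PE(X)^\vee$ homeomorphically onto the quotient space. Hence $V$ is a hyperplane and $U'$ is open in $V$.

Fix $\beta\in U'$ and a unit vector $L\in\PE(X)$ with $\beta(L)=0$. We have $\beta+v\in\PE(X)^\vee$ for all small $v\in V$. Therefore $V=L^\perp$, and for some $c>0$,
\begin{equation}\label{eq-vertex}
\beta(D)\ge c\operatorname{dist}(D,\R L)\qquad\text{for all }D\in\PE(X).
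\end{equation}
Moreover, $\varphi^nG\to0$ in $\W(X)/\R L$ along $J$. So $\varphi^nG/\|\varphi^nG\|\to L$ along $J$.

\smallskip
{\it Step 4. The contradiction.}
By the Jordan decomposition, $\varphi^nG=\lambda^nn^m\bigl(\sum_j\zeta_j^nw_j+o(1)\bigr)$. Here $\lambda>1$, the $\zeta_j$ are distinct and of modulus $1$, and $w_j\neq0$ is a complex eigenvector with eigenvalue $\lambda\zeta_j$. So $L$ lies in a real $\varphi$-stable subspace on which $\psi=\varphi/\lambda$ preserves a Euclidean norm $|\cdot|$. Choose $n_i\to\infty$ with $\psi^{n_i}\to\operatorname{id}$ on this subspace, and put $\epsilon_i=|\psi^{n_i}L-L|$. As $|\psi^{n_i}L|=|L|$, inequality \eqref{eq-vertex} gives $c'>0$ such that for large $i$,
\begin{align*}
c'\epsilon_i\le\beta(\psi^{n_i}L)&\le\beta(\psi^{n_i}L+\psi^{-n_i}L-2L)\\
&=\beta\bigl((1-\psi^{-n_i})(\psi^{n_i}-1)L\bigr)=o(1)\,\epsilon_i.
\end{align*}
Hence $\epsilon_i=0$ for large $i$, that is, $\varphi^aL=\lambda^aL$ for some $a\ge1$.

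Now $\varphi^a$ acts on $\W(X)/\R L$ with eigenvalues of modulus $>1$. Some residue class $b$ modulo $a$ meets $J$ in an infinite set. It follows that $\varphi^bG\in\R L$. So the ray of $G$ is periodic and $L\in\cR(f)$. This contradicts $\beta(L)=0$, since $\beta\in U$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-rc}}

\begin{lemma}\label{lem-step}
Let $f$ be separable and int-amplified with $R_f\ne0$. Then there is a closed subfield $E$ with $Q\subseteq E\ne K$ and $f^*E\subseteq E$, whose fibration has rationally chain connected general fibres.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of generic rational curves on which all elements of $Q$ are constant, and put $E=K^\cS$. Since $f^*Q\subseteq Q$, the set $\cS$ is stable under $\gamma\mapsto\gamma\circ f^*$. So $f^*E\subseteq E$. By Proposition \ref{prop-desc}, we only need a non-constant member of $\cS$.

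Apply Lemma \ref{lem-chow} to $Q$, obtaining $\pi:\Gamma\to Y$. By Lemma \ref{lem-Q}, $r=d-\dim Y>0$. With $H$ ample on $\Gamma$ and $A$ ample on $Y$, put
$$\beta(D)=D\cdot H^{r-1}\cdot(\pi^*A)^{\dim Y}.$$
This is a non-zero element of $\PE(\Gamma)^\vee$ which vanishes on $\cM_\Gamma(Q)$. Every prime divisor of $X$ appears on $\Gamma$, so $Q(f_\Gamma)\subseteq Q$. By Theorem \ref{thm-cone} for $f_\Gamma$, the form $\beta$ is non-zero on $\cR(f_\Gamma)$. Hence $\beta((f_\Gamma^*)^{-n}R_{f_\Gamma})>0$ for some $n\ge1$, and $\beta(K_\Gamma)<0$ by Lemma \ref{lem-eig}. Proposition \ref{prop-curve} gives a non-constant $\beta$-bounded curve. It belongs to $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We construct closed subfields $E_i$ with $f^*E_i\subseteq E_i$, and models $\pi_i:X\dashrightarrow X_i$ as in Lemma \ref{lem-chow}, such that
$$\PE(X)=\mathcal P_i+\overline{\pi_i^*\PE(X_i)}.$$
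Here $\mathcal P_i$ is to be generated by finitely many effective divisors with periodic rays. Start with $X_0=X$ and $\mathcal P_0=0$, and stop when $R_{f_i}=0$. If $R_{f_i}\ne0$, let $E_{i+1}\subsetneq E_i$ be given by Lemma \ref{lem-step} for $f_i$. Theorem \ref{thm-cone} for $f_i$ gives
$$\pi_i^*\PE(X_i)\subseteq\pi_i^*\cR(f_i)+\cM_X(E_{i+1})\subseteq\pi_i^*\cR(f_i)+\overline{\pi_{i+1}^*\PE(X_{i+1})}.$$
The last cone is closed, so we can take $\mathcal P_{i+1}=\mathcal P_i+\pi_i^*\cR(f_i)$. The dimension drops at each step, so the process ends at some $Y=X_l$. Together with Lemma \ref{lem-eig}, this proves (1) and (3).

We prove (2). If $K_X$ is pseudo-effective, then $R_f=0$ by Lemma \ref{lem-eig}(2), so $l=0$. In general $f_l$ is quasi-\'etale by construction. So $K_Y\sim f_l^*K_Y$, and $K_Y=0$ in $\W(Y)$. Thus a multiple of $K_Y$ is a fixed point of $f_l^*$ on $\Cl^0(Y)=\Pic^0(\mathfrak{Alb}(Y))$. Suppose that the group of fixed points is infinite. By duality, $f_l$ induces a translation on a non-zero quotient of $\mathfrak{Alb}(Y)$. It then induces an automorphism of the image of $Y$ in that quotient. This image has positive dimension and the automorphism is int-amplified, which is impossible. So the group is finite, and $K_Y\sim_\Q0$.

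For (4), let $X$ be smooth and let $\pi_\Gamma:\Gamma\to Y$ be the normalized graph. Let $X^{(n)}\to X$ be the normalized base change of $f_l^n:Y\to Y$. It is quasi-\'etale because $\pi$ is adapted, and hence \'etale by purity. So $\Gamma\times_XX^{(n)}$ is the normalized base change of $f_l^n$ along $\pi_\Gamma$. Let $u:C\to\Gamma$ be a morphism from a smooth projective curve, where either $C=\PP^1$ or $C$ is contracted in $X$. Then $u$ lifts to this \'etale cover. Thus $\pi_\Gamma u=f_l^nu_n$ for some $u_n:C\to Y$. Take $A$ ample on $Y$ and $\theta>1$ with $f_l^*A-\theta A$ ample. Then
$$\deg(\pi_\Gamma u)^*A\ge\theta^n\deg u_n^*A\qquad\text{for all }n,$$
so $\pi_\Gamma u$ is constant. Hence $\Gamma\to X$ is finite, $\pi$ is a morphism, and $\pi$ contracts all rational curves.

Finally, let $D$ be a Weil divisor on $Y$, let $r=d-\dim Y$, and let $H$ be very ample on $X$. Write $\pi^*D\sim A_1-A_2$ with $A_i$ very ample. A positive multiple of $D$ is linearly equivalent to $\pi_*(A_1\cdot H^r)-\pi_*(A_2\cdot H^r)$. The cycles $A_i\cdot H^r$ can be chosen to miss any given fibre of $\pi$. So $D$ is $\Q$-Cartier.
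\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rc}]
If $\Cl^0(X)\ne0$, it has torsion of unbounded order prime to $p$. This gives connected \'etale covers of $X_{\reg}$ of unbounded degree. So $\Cl^0(X)=0$.

By Lemma \ref{lem-Q} and Theorem \ref{thm-cone}, $\PE(X)=\cR(f)$. Let $N$ be the number of its extremal rays and put $s=N!$. Every surjective endomorphism $g$ permutes these rays, so $(g^s)^*$ fixes each of them. Each ray contains a divisor $(f^n)^*G$ with $0\le n<s$ and $G$ a component of $R_f$. Being extremal, it contains all components of this divisor. They are components of $R_{f^s}=\sum_{n<s}(f^n)^*R_f$, which proves (1). In particular $R_{f^s}$ is big, and (2) follows from Lemma \ref{lem-eig}(2) for $f^s$. For (3), take a basis of prime divisors lying on extremal rays, and apply Lemma \ref{lem-eig}(1),(3).
\end{proof}

\begin{remark}\label{rmk-ex}
Here is a threefold variant of the Artin--Schreier examples of \cite{Na10b}. Let $p>0$. In the plane $\{w=0\}\subseteq\PP^3$, take the nine base points of a general pencil of cubics over $\overline{\mathbb F}_p$. Let $\mathbb F_q$ be a field over which they are rational. The endomorphism
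$$f=[w^q:x^q+xw^{q-1}:y^q+yw^{q-1}:z^q+zw^{q-1}]$$
is separable and commutes with $\operatorname{GL}_3(\mathbb F_q)$. Its first three coordinates are forms in $w,x,y$ without common zero. So $f$ lifts to the blow-up of $[0:0:0:1]$, and likewise to the blow-up $X$ of the nine points. The lift acts on $\Pic(X)$ as $q\operatorname{id}$.

Let $H$ be the hyperplane class, $F_i$ the exceptional divisors, and $S$ the strict transform of the plane. Restriction identifies $\N^1(X)$ with $\N^1(S)$. If $D=aH-\sum m_iF_i$ is nef on $S$, then $0\le m_i\le a$. So $D=aS+\sum(a-m_i)F_i$ is effective and nef on each of its components, and hence nef. Thus $X$ and $S$ have the same nef cone. It is not polyhedral, since $S$ has infinitely many $(-1)$-curves.
\end{remark}

\section{Inseparable case and the proof of Theorem \ref{thm-insep}}

In this section $f$ is numerically $q$-polarized, and $\psi=f^*/q$. By Lemma \ref{lem-eig}(1), $\psi^{n_i}\to\operatorname{id}$ on $\W(X)$ for some sequence $n_i\to\infty$. Let $\W(X)^{\mathrm{per}}$ be the subspace of $\psi$-periodic classes. A single power of $\psi$ fixes it pointwise.

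\begin{lemma}\label{lem-insep}
Suppose $K_X\notin\PE(X)$. Then there is a closed subfield $E\ne K$, stable under a power of $f^*$, whose fibration has rationally chain connected general fibres, such that $\cM(E)$ and $\W(X)^{\mathrm{per}}$ span $\W(X)$.
\end{lemma}

\begin{proof}
The conclusion is preserved by extension of the ground field, as long as generators of $\W(X)$ are defined over the smaller field. So we may assume that $k$ is countable.

Let $\partial$ be the boundary of $\PE(X)$. It maps homeomorphically onto $\W(X)/\R H$, where $f^*H\equiv qH$. For $L\in\partial$, call a generic rational curve $\gamma$ {\it $L$-null} if some $\beta\in\PE(X)^\vee$ satisfies $\beta(L)=0$ and $\deg_\gamma h\le\beta(D_h)$ for all $h\in K$. By bounding the norm of $\beta$, we see that the classes $L$ for which a given $\gamma$ is null form a countable union of closed sets. Only countably many functions $\deg_\gamma$ occur, because the scheme $\Mor(\PP^1,X)$ has countably many points.

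The set of $L\in\partial$ with $L-K_X$ big is open in $\partial$. It contains $K_X+aH$ for some $a>0$. For such an $L$, every non-zero $\beta\in\PE(X)^\vee$ with $\beta(L)=0$ has $\beta(K_X)<0$. So Proposition \ref{prop-curve} gives a non-constant $L$-null curve.

For a non-empty open set $U\subseteq\partial$, let $\cS(U)$ be the set of curves which are $L$-null for all $L\in U$. Put $E(U)=K^{\cS(U)}$. Choose $U$ such that $E=E(U)$ has minimal transcendence degree. By Baire's theorem, $E\ne K$. By minimality, $E(U')=E$ for every non-empty open $U'\subseteq U$.

If $\gamma$ is $\psi(L)$-null, then $\gamma\circ f^*$ is $L$-null. Hence $f^*E(U')\subseteq E(\psi U')$ for every non-empty open $U'\subseteq\partial$. Choose $n\ge1$ with $U'=U\cap\psi^{-n}U\ne\emptyset$. Then
$$(f^n)^*E=(f^n)^*E(U')\subseteq E(\psi^nU')=E.$$

An extremal ray outside $\cM(K)$ is isolated by Lemma \ref{lem-rigid}. So it is fixed by $\psi^{n_i}$ for large $i$. Hence each $L\in U$ can be written as $P+N$, with $P\in\cM(K)$ and $N\in\PE(X)\cap\W(X)^{\mathrm{per}}$. Let $\gamma_1,\dots,\gamma_m\in\cS(U)$ be given by Proposition \ref{prop-desc}. Adding the forms which show that they are $L$-null, we get $\beta\in\PE(X)^\vee$ with $\beta(L)=0$ and $\sum_j\deg_{\gamma_j}h\le\beta(D_h)$. Then $\beta(P)=0$, and $P\in\cM(E)$ as in the proof of Corollary \ref{cor-red}(1). Since $U$ and $H$ span $\W(X)$, the lemma follows.
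\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-insep}]
For (1), argue by induction as in the proof of Theorem \ref{thm-main}. Suppose that $\pi_i:X\dashrightarrow X_i$ is a model as in Lemma \ref{lem-chow}, and that $\W(X)=\W(X)^{\mathrm{per}}+\pi_i^*\W(X_i)$. If $K_{X_i}$ is not pseudo-effective, apply Lemma \ref{lem-insep} to $f_i$. After passing to a power of $f$, we get a smaller invariant closed subfield $E_{i+1}$, with model $X_{i+1}$. Since $\pi_i^*\cM_{X_i}(E_{i+1})\subseteq\pi_{i+1}^*\W(X_{i+1})$, the same equality holds for $X_{i+1}$. The process stops after at most $d$ steps. A further power of $\psi$ fixes $\W(X)^{\mathrm{per}}$ pointwise.

For (2), it suffices to treat one step. Let $\phi:X\to Z$ contract an extremal ray, so that $\phi^*\N^1(Z)$ is a hyperplane in $\N^1(X)$. Near the pull-back of an ample class, the boundary of the nef cone coincides with this hyperplane. The maps $\psi^{n_i}$ preserve the nef cone and tend to the identity. For large $i$ they therefore preserve the hyperplane, so $f^{n_i}_*$ preserves the ray. By the rigidity lemma, $f^{n_i}$ descends to $Z$. If $\phi$ is a flipping contraction, an endomorphism preserving its ray also induces an endomorphism of the flip. This is \cite[Lemma 6.6]{MZ18}, valid in every characteristic by \cite[Remark 6.1]{CMZ}. In each case the new endomorphism is again numerically polarized.
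\end{proof}

\end{document}
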